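\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.2cm,top=2.5cm,bottom=3.5cm]{geometry}

\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oO}{\overline{\Omega}}

\title{The Faber--Krahn inequality for superquadratic viscous Hamilton--Jacobi equations via contact with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among bounded $C^{2}$ domains of given volume, the ball is the unique minimizer of the Lasry--Lions ergodic constant $\kappa$ of
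\[
-\Delta u+|\nabla u|^{p}+\kappa=0
\]
with state constraints, for every $p>1$. The inequality was known for $p\le 2$, where symmetrization applies. Our result holds for convex isotropic Hamiltonians of arbitrarily fast growth and for Neumann conditions. In control terms, the ball is the cheapest compact set of given volume in which to confine a Brownian particle.

These statements follow from a sharp lower bound for the measure of $\{|\nabla u|\le t\}$ when $\Delta u\le F(|\nabla u|)$ and $F$ is increasing. We obtain it by touching $u$ from below with cones and applying the area formula. Neither rearrangements nor the isoperimetric inequality are used. For $p=2$ this gives a proof of the classical Faber--Krahn inequality by the Alexandrov--Bakelman--Pucci method, as asked for by Cabr\'e.
\end{abstract}

\section{Introduction}

A Brownian particle can be kept inside a bounded domain $\Omega\subset\R^{N}$ by a drift, at a price. In the model of Lasry and Lions \cite{LL89} the state evolves by
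\begin{equation}\label{e:X}
\mathrm{d}X_{s}=b_{s}\dd s+\sqrt{2}\dd W_{s},\qquad s\ge0,
\end{equation}
it must never leave $\Omega$, and the controller pays $(p-1)p^{-q}|b_{s}|^{q}$ per unit time, where $p>1$ and $q:=p/(p-1)$. The least long-run average cost is the unique number $\kappa=\kappa_{p}(\Omega)$ for which
\begin{equation}\label{e:ergodic}
-\Delta u+|\nabla u|^{p}+\kappa=0\qquad\text{in }\Omega
\end{equation}
has a solution satisfying the state-constraint boundary condition. For $p\le2$ this solution tends to $+\infty$ at $\partial\Omega$. For $p>2$ it is bounded and only its gradient is singular. Nikitin \cite{Nik26} recently found the boundary asymptotics of the gradient for $p>2$ on every bounded $C^{2}$ domain, as conjectured in \cite{LL89}, and deduced that the natural feedback is optimal. The optimal control in a given domain is therefore understood. We determine the optimal domain: for every $p>1$,
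\begin{equation}\label{e:FK}
\kappa_{p}(\Omega)\ge\kappa_{p}(B)\qquad\text{if $B$ is a ball and }|B|=|\Omega|,
\end{equation}
with equality only if $\Omega$ is a ball. No convexity or topological assumption is made on $\Omega$.

For $p=2$, the substitution $u=-\log\varphi$ shows that $\kappa_{2}(\Omega)$ is the first Dirichlet eigenvalue, and \eqref{e:FK} is the Faber--Krahn inequality. Ferone, Giarrusso, Messano and Posteraro \cite{FGMP13} extended it to the range $1<p\le2$ by Schwarz symmetrization, in the tradition of \cite{Tal76,ALT90}. That technique controls the gradient term on a level surface $\Sigma$ of $u$ through H\"older's inequality,
\[
\int_{\Sigma}|\nabla u|^{p-1}\le\Bigl(\int_{\Sigma}|\nabla u|\Bigr)^{p/2}\Bigl(\int_{\Sigma}|\nabla u|^{-1}\Bigr)^{1-p/2},
\]
and this inequality is reversed when $p>2$. Moreover, for $p>2$ the solution has unknown finite boundary values, so its level surfaces may run into $\partial\Omega$. To our knowledge, \eqref{e:FK} was not known for any $p>2$, even for convex planar domains.

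We deduce \eqref{e:FK} from a comparison theorem that has no growth restriction. Suppose that $\Delta u\le F(|\nabla u|)$, with $F$ positive and increasing, and that $u$ is steep at $\partial\Omega$. Then each set $\{|\nabla u|\le t\}$ has at least the measure of the corresponding set for the radial solution of $\Delta v=F(|\nabla v|)$. Besides \eqref{e:FK}, this gives the optimality of the ball for general isotropic running costs and for ergodic problems with Neumann conditions. For smooth data it contains the Bossel--Daners inequality for Robin eigenvalues \cite{Bos86,Dan06} and the Faber--Krahn inequality with drift of Hamel, Nadirashvili and Russ \cite{HNR11}.

The proof belongs to the Alexandrov--Bakelman--Pucci (ABP) method, which Cabr\'e \cite{Cab08} used to prove the isoperimetric inequality; see \cite{Cab17,Bre26} for surveys. In its usual form one touches $u$ from below with hyperplanes and uses $\det D^{2}u\le(\Delta u/N)^{N}$ on the contact set. This loses nothing only if the Hessian of the radial solution is a multiple of the identity, that is, if $F$ is constant. Applied to $-\log\varphi$, it gives a lower bound for the first eigenvalue \cite{Cab17} which, in the plane, misses the sharp one by a factor of about $1.446$ \cite{CFK20}. Cabr\'e asked whether an ABP method can give the sharp constant \cite[Open Problem~1]{Cab17}. Our argument shows that it can, if hyperplanes are replaced by cones.

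For $y\in\R^{N}$ and $t>0$, let $\rho(y,t)$ be the distance from $y$ to the set of minimizers of $u+t|\cdot-y|$. Let $r(t)$ be the radius at which the radial solution has slope $t$, and consider
\[
V(t,\mu):=\bigl|\{y\in\R^{N}:\rho(y,t)\le(\mu-1)r(t)\}\bigr|,\qquad\mu\ge1.
\]
The quantity to be estimated is $V(t,1)$, which is at most $|\{|\nabla u|\le t\}|$. A trivial lower bound for $V(t,\mu)$ becomes sharp as $\mu\to\infty$. We connect the two ends by proving, for explicit functions $\gamma>0$ and $z>1$, that
\begin{equation}\label{e:intro}
\partial_{t}V(t,\mu)\ge\gamma(t)\bigl(V(t,\mu z(t))-V(t,\mu)\bigr),
\end{equation}
with equality for the radial solution. This inequality carries the sharp bound from $\mu=\infty$ down to $\mu=1$.

Measure estimates by contact with non-flat test functions are familiar in regularity theory \cite{Sav07,IS16}. Our bound for Jacobians along rays is of Heintze--Karcher type \cite{HK78}, and the convexity behind the parameter $\mu$ is the one that makes supersolutions stable under infimal convolution, as in \cite{ALL97}. The new ingredient is the closed and sharp inequality \eqref{e:intro}. We treat the ergodic problem without a state-dependent cost, and make no claim about rearranging such a cost or about the discounted problem.

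Section~\ref{s:main} contains the statements. Section~\ref{s:prelim} describes the radial solution and the geometry of contact with cones. Inequality \eqref{e:intro} is proved in Section~\ref{s:volume}, and the comparison theorem with its equality case in Section~\ref{s:comparison}. The applications are derived in Section~\ref{s:conclusion}.

\section{Setting and main results}\label{s:main}

Throughout, $N\ge2$. We write $|E|$ for the Lebesgue measure of $E\subset\R^{N}$, $B_{R}$ for the open ball of radius $R$ centered at $0$, and $\omega_{N}:=|B_{1}|$. The volume radius $R_{E}$ is defined by $\omega_{N}R_{E}^{N}=|E|$. The outward unit normal of a $C^{2}$ domain is denoted by $n$.

\begin{cond}[Nonlinearity]\label{cond:F}
$F\in C^{1}([0,\infty))$ is strictly increasing and $F(0)>0$.
\end{cond}

Let $v(x)=\int_{0}^{|x|}g(s)\dd s$ be the radial solution of $\Delta v=F(|\nabla v|)$ on its maximal ball of existence, so that
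\begin{equation}\label{e:g}
g'(s)+\frac{N-1}{s}\,g(s)=F(g(s)),\qquad g(0)=0.
\end{equation}
By Lemma~\ref{l:radial} below, $g$ increases from $0$ to $\infty$. We call $r:=g^{-1}$ the {\it profile} of $F$ and set $r(\infty):=\lim_{t\to\infty}r(t)\in(0,\infty]$.

\begin{cond}[Supersolution with boundary slope $T$]\label{cond:u}
$\Omega\subset\R^{N}$ is a nonempty bounded open set and $T\in(0,\infty]$. The function $u\colon\oO\to(-\infty,\infty]$ is lower semicontinuous, belongs to $C^{2}(\Omega)$, and satisfies
\begin{equation}\label{e:super}
\Delta u\le F(|\nabla u|)\qquad\text{in }\{x\in\Omega:|\nabla u(x)|<T\}
\end{equation}
and
\begin{equation}\label{e:bc}
\sup_{x\in\Omega}\frac{u(x_{0})-u(x)}{|x_{0}-x|}\ge T\qquad\text{for every }x_{0}\in\partial\Omega.
\end{equation}
\end{cond}

Property \eqref{e:bc} holds with $T=\infty$ if $u=+\infty$ on $\partial\Omega$. In a $C^{2}$ domain it holds if $\partial_{n}u\ge T$ on $\partial\Omega$, where the value $\partial_{n}u=+\infty$ is allowed.

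\begin{thm}\label{t:main}
Under Conditions~\ref{cond:F} and~\ref{cond:u},
\begin{equation}\label{e:main}
\bigl|\{x\in\Omega:|\nabla u(x)|\le t\}\bigr|\ge\omega_{N}r(t)^{N},\qquad0<t<T.
\end{equation}
In particular, $R_{\Omega}\ge r(T)$. If $R_{\Omega}=r(T)$, then there is $\bar x\in\R^{N}$ such that $\Omega=\bar x+B_{r(T)}$ and $u-v(\cdot-\bar x)$ is constant in $\Omega$.
\end{thm}

\subsection{The ergodic problem}

\begin{cond}[Hamiltonian]\label{cond:H}
$H\in C^{1}([0,\infty))$ is convex and strictly increasing, $H(0)=0$, and $\int_{1}^{\infty}\mathrm{d}t/H(t)<\infty$.
\end{cond}

Examples are $t^{p}$ with $p>1$ and $e^{t}-1$. For $\kappa>0$, let $v_{\kappa}$ and $r_{\kappa}$ be the radial solution and the profile of $F=\kappa+H$. By Lemma~\ref{l:kappa}, for all $R\in(0,\infty)$ and $T\in(0,\infty]$ there is exactly one $\kappa>0$ with $r_{\kappa}(T)=R$. We denote it by $\kappa^{\star}(R,T)$. It is the ergodic constant of $B_{R}$ with the boundary condition $\partial_{n}v=T$.

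\begin{thm}\label{t:ergodic}
Assume Condition~\ref{cond:H}. Let $\Omega$ be a nonempty bounded open set, $T\in(0,\infty]$ and $\kappa\in\R$. Let $u\colon\oO\to(-\infty,\infty]$ be lower semicontinuous and of class $C^{2}$ in $\Omega$, and suppose that it satisfies \eqref{e:bc} and
\[
-\Delta u+H(|\nabla u|)+\kappa\ge0\qquad\text{in }\Omega.
\]
Then $\kappa\ge\kappa^{\star}(R_{\Omega},T)$. If equality holds, then $\Omega$ is a ball and $u$ is radial about its center.
\end{thm}

We recall the definition of the Lasry--Lions constant of a bounded $C^{2}$ domain. By \cite[Sect.~VI]{LL89}, for every $p>1$ there is a unique $\kappa=\kappa_{p}(\Omega)$ such that \eqref{e:ergodic} has a solution $u\in C^{2}(\Omega)$ with the following boundary behavior. If $p\le2$, then $u(x)\to+\infty$ as $x\to\partial\Omega$. If $p>2$, then $u\in C(\oO)$, and $u-\psi$ has no local minimum on $\oO$ at a boundary point for any $\psi\in C^{2}(\oO)$.

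\begin{cor}\label{c:FK}
Let $p>1$, and let $R_{N,p}$ be the blow-up radius of the solution of \eqref{e:g} with $F(t)=1+t^{p}$. For every bounded $C^{2}$ domain $\Omega\subset\R^{N}$,
\[
\kappa_{p}(\Omega)\ge\kappa_{p}(B_{R_{\Omega}})=R_{N,p}^{\,q}\Bigl(\frac{\omega_{N}}{|\Omega|}\Bigr)^{q/N},
\]
with equality if and only if $\Omega$ is a ball.
\end{cor}

\begin{rem}
Let $\varphi>0$ be a principal eigenfunction in a smooth domain and $u=-\log\varphi$. With $H(t)=t^{2}$, Theorem~\ref{t:ergodic} is the Faber--Krahn inequality if $T=\infty$, and the Bossel--Daners inequality for the condition $\partial_{n}\varphi+T\varphi=0$ if $T<\infty$. With $H(t)=t^{2}+ct$ and $T=\infty$, it gives the inequality of \cite{HNR11} for the Laplacian with a smooth drift bounded by $c$. The case $H(t)=t^{p}$, $T<\infty$ extends the Bossel--Daners inequality to the ergodic Neumann problem for all $p>1$.
\end{rem}

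\subsection{Results for control problems}

The running cost associated with $H$ is
\[
L(b):=\sup_{t\ge0}\bigl(t|b|-H(t)\bigr),\qquad b\in\R^{N}.
\]
For $H(t)=t^{p}$ this is the Lasry--Lions cost. A control system consists of a filtered probability space, a Brownian motion $W$, a progressively measurable process $b$ with locally integrable paths, and a solution $X$ of \eqref{e:X} with deterministic initial point. For a compact set $K\subset\R^{N}$, define the cost of confinement
\[
\mathcal{C}(K):=\inf\ \liminf_{S\to\infty}\frac1S\,\mathbb{E}\int_{0}^{S}L(b_{s})\dd s.
\]
The infimum is over all control systems such that, almost surely, $X_{s}\in K$ for all $s\ge0$. It is $+\infty$ if there are none.

\begin{thm}\label{t:control}
Assume Condition~\ref{cond:H}, let $K\subset\R^{N}$ be compact with $|K|>0$, and put $R:=R_{K}$. For every $\kappa\in(0,\kappa^{\star}(R,\infty))$ there is a function $\phi$, smooth in a neighborhood of $K$, such that
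\begin{equation}\label{e:sub}
-\Delta\phi+H(|\nabla\phi|)+\kappa\le0\qquad\text{on }K.
\end{equation}
Moreover,
\[
\mathcal{C}(K)\ge\mathcal{C}(\overline{B}_{R})=\kappa^{\star}(R,\infty).
\]
\end{thm}

\begin{rem}
Let $\Omega$ be a bounded smooth domain and $f\in C(\oO)$ with $\max f<\kappa^{\star}(R_{\Omega},\infty)$. Take $K=\oO$ and $\kappa>\max f$ in \eqref{e:sub}. Then, for large $C$, the function $C-\phi$ is a positive strict supersolution of
\[
w_{s}-\Delta w=H(|\nabla w|)+f.
\]
So solutions with continuous initial data and zero Dirichlet data, classical or generalized in the sense of \cite{BDL04}, are bounded above uniformly in time. For $H(t)=t^{p}$ with $p>2$ this threshold is optimal, because in a ball they grow linearly as soon as $f$ is a constant larger than the ergodic constant \cite{TT10}.
\end{rem}

\section{Preliminaries and contact with cones}\label{s:prelim}

In Sections~\ref{s:prelim}--\ref{s:comparison}, Conditions~\ref{cond:F} and~\ref{cond:u} are in force.

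\subsection{The radial solution}

\begin{lem}\label{l:radial}
The function $g$ is an increasing $C^{1}$ diffeomorphism of its maximal interval of existence onto $[0,\infty)$. For $t>0$, its inverse satisfies
\begin{equation}\label{e:r}
\frac{1}{r'(t)}+\frac{(N-1)t}{r(t)}=F(t)
\end{equation}
and
\begin{equation}\label{e:rbounds}
F(0)<\frac{Nt}{r(t)}<F(t),\qquad\frac{1}{F(t)}<r'(t)<\frac{N}{F(t)}.
\end{equation}
\end{lem}

\begin{proof}
Problem \eqref{e:g} is equivalent to $g(s)=s^{1-N}\int_{0}^{s}\sigma^{N-1}F(g(\sigma))\dd\sigma$, which has a unique maximal nonnegative solution by the contraction principle. As $s\downarrow0$, both $g(s)/s$ and $g'(s)$ tend to $F(0)/N$. If $g'>0$ on $(0,s)$, the integral equation gives $F(0)<Ng(s)/s<F(g(s))$, and then \eqref{e:g} gives $F(g(s))/N<g'(s)<F(g(s))$. Hence $g'$ has no first zero, and these inequalities hold for all $s>0$ in the interval of existence. If that interval is bounded, $g\to\infty$ by maximality. Otherwise $g\to\infty$ because $g'\ge F(0)/N$. Setting $s=r(t)$ gives \eqref{e:r} and \eqref{e:rbounds}.
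\end{proof}

It follows that $v\in C^{2}$, that $\nabla v$ is a $C^{1}$ diffeomorphism of $B_{r(\infty)}$ onto $\R^{N}$, and that $D^{2}v=M_{\star}(\nabla v)$. Here $B_{\infty}:=\R^{N}$, and $M_{\star}$ is the continuous field of positive definite matrices given by $M_{\star}(0):=F(0)I/N$ and
\begin{equation}\label{e:Mstar}
M_{\star}(te):=\frac{1}{r'(t)}\,e\otimes e+\frac{t}{r(t)}\,(I-e\otimes e),\qquad t>0,\quad|e|=1.
\end{equation}

\subsection{Contact points}

For $y\in\R^{N}$ and $t\in(0,T)$, let $\cM(y,t)$ be the set of minimizers of
\[
x\longmapsto u(x)+t|x-y|,\qquad x\in\oO.
\]
These are the points where a downward cone of slope $t$, with vertex above $y$, touches the graph of $u$ from below. The set $\cM(y,t)$ is nonempty and compact. Put
\[
\rho(y,t):=\operatorname{dist}\bigl(y,\cM(y,t)\bigr).
\]
A point $x\in\cM(y,t)$ with $|x-y|=\rho(y,t)$ is called a {\it foot} of $(y,t)$. We fix a minimum point $x_{*}$ of $u$ on $\oO$.

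\begin{lem}\label{l:rho}
The following hold for $y\in\R^{N}$ and $t\in(0,T)$.
\begin{enumerate}
\item[(i)] $\cM(y,t)\subset\Omega$. If $\rho(y,t)=0$, then $y\in\Omega$ and $|\nabla u(y)|\le t$.
\item[(ii)] The graph of $\cM$ is relatively closed, and $\rho$ is lower semicontinuous.
\item[(iii)] $\rho(y,t)$ is nonincreasing in $t$.
\item[(iv)] $\operatorname{dist}(y,\Omega)\le\rho(y,t)\le|y-x_{*}|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\in\cM(y,t)$, then $u(x)-u(w)\le t|x-w|$ for all $w\in\Omega$, by the triangle inequality. By \eqref{e:bc}, $x\notin\partial\Omega$, and then $|\nabla u(x)|\le t$. This proves (i). By lower semicontinuity of $u$, limits of minimizers are minimizers, which gives (ii). If $t<t'$, $x\in\cM(y,t)$ and $x'\in\cM(y,t')$, adding the two minimality inequalities gives $(t'-t)(|x'-y|-|x-y|)\le0$, whence (iii). Finally, if $x\in\cM(y,t)$, then
\[
u(x)+t|x-y|\le u(x_{*})+t|x_{*}-y|\le u(x)+t|x_{*}-y|.
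\]
Together with (i), this proves (iv).
\end{proof}

On the open set $\Omega':=\{x\in\Omega:0<|\nabla u(x)|<T\}$, define the $C^{1}$ functions
\[
\xi(x):=|\nabla u(x)|,\qquad e(x):=\frac{\nabla u(x)}{|\nabla u(x)|}.
\]

\begin{lem}\label{l:foot}
Let $x$ be a foot of $(y,t)$ and $\sigma:=|y-x|>0$. Then $x\in\Omega'$, $t=\xi(x)$, $y=x+\sigma e(x)$, and
\begin{equation}\label{e:second}
D^{2}u(x)+\frac{t}{\sigma}\bigl(I-e(x)\otimes e(x)\bigr)\ge0.
\end{equation}
Moreover, for $0\le\sigma'<\sigma$, the point $x$ is the only foot of $(x+\sigma'e(x),t)$.
\end{lem}

\begin{proof}
The first assertions are the first- and second-order conditions at the interior minimum $x$ of $u+t|\cdot-y|$. Put $e:=e(x)$ and $y':=x+\sigma'e$. For every $w\in\oO$,
\[
u(w)+t|w-y'|\ge u(w)+t|w-y|-t(\sigma-\sigma')\ge u(x)+t\sigma'.
\]
Thus $x\in\cM(y',t)$. If $w\in\cM(y',t)$, both inequalities are equalities. The first forces $w=y'-se$ for some $s\ge0$, and the second forces $w\in\cM(y,t)$. Since $x$ is a foot of $(y,t)$, we get $s+\sigma-\sigma'=|w-y|\ge\sigma$. Hence $|w-y'|=s\ge\sigma'$, with equality only for $w=x$.
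\end{proof}

\subsection{Rays and Jacobians}\label{ss:rays}

For $x\in\Omega'$ define the length of the ray issuing from $x$ by
\[
\ell(x):=\sup\bigl\{\sigma>0:\ x\text{ is a foot of }(x+\sigma e(x),\xi(x))\bigr\}\in[0,\infty],
\]
where $\sup\emptyset:=0$. By Lemma~\ref{l:foot}, the supremum may be restricted to rational $\sigma$, so $\ell$ is Borel by Lemma~\ref{l:rho}(ii).

Fix $x\in\Omega'$ with $\ell(x)>0$ and write $t=\xi(x)$, $e=e(x)$. In the splitting $\R^{N}=\R e\oplus e^{\perp}$, write
\[
D^{2}u(x)=\begin{pmatrix}u_{ee}&\beta^{\top}\\ \beta&Q\end{pmatrix}.
\]
Inequality \eqref{e:second} holds for all $\sigma\in(0,\ell(x))$. Hence $I+\frac{\sigma}{t}Q$ is positive definite for $0\le\sigma<\ell(x)$, and for such $\sigma$ we set
\begin{equation}\label{e:Ja}
J(\sigma):=\det\Bigl(I+\frac{\sigma}{t}Q\Bigr)>0,\qquad
a(\sigma):=u_{ee}-\frac{\sigma}{t}\,\beta^{\top}\Bigl(I+\frac{\sigma}{t}Q\Bigr)^{-1}\beta.
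\end{equation}
For $\sigma>0$, the number $a(\sigma)=u_{ee}-\beta^{\top}(Q+\frac{t}{\sigma}I)^{-1}\beta$ is a Schur complement of the matrix in \eqref{e:second}. Therefore
\begin{equation}\label{e:amono}
0\le a(\sigma)\le u_{ee},\qquad\text{$a$ is nonincreasing, and strictly decreasing if $\beta\ne0$.}
\end{equation}

We use two maps. Given a $C^{1}$ function $h\colon(0,T)\to[0,\infty)$, they are
\begin{equation}\label{e:maps}
\Phi(x):=x+h(\xi(x))\,e(x),\qquad\Psi(x,\sigma):=\bigl(x+\sigma e(x),\,\xi(x)\bigr).
\end{equation}
They are of class $C^{1}$ on $\Omega'$ and on $\Omega'\times\R$, respectively. Since $\nabla\xi=D^{2}u\,e$ and $De=t^{-1}(I-e\otimes e)D^{2}u$, we have, with $h=h(t)$ and $h'=h'(t)$,
\[
D\Phi=\begin{pmatrix}1+h'u_{ee}&h'\beta^{\top}\\[2pt] \frac{h}{t}\beta&I+\frac{h}{t}Q\end{pmatrix},\qquad
D\Psi=\begin{pmatrix}1&0&1\\[2pt] \frac{\sigma}{t}\beta&I+\frac{\sigma}{t}Q&0\\[2pt] u_{ee}&\beta^{\top}&0\end{pmatrix}.
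\]
Taking Schur complements, we find, for $h<\ell(x)$ and $0\le\sigma<\ell(x)$,
\begin{equation}\label{e:jac}
\det D\Phi(x)=\bigl(1+h'a(h)\bigr)J(h),\qquad|\det D\Psi(x,\sigma)|=a(\sigma)J(\sigma).
\end{equation}

\section{The volume inequality}\label{s:volume}

\subsection{A one-dimensional maximization}

By \eqref{e:rbounds}, for each $t>0$ there is a unique $z=z(t)>1$ such that
\begin{equation}\label{e:z}
\frac{1}{N-1}\sum_{j=1}^{N-1}z^{-j}=1-\frac{Nt}{r(t)F(t)}.
\end{equation}
The function $z$ is continuous. Since $z(t)^{1-N}\le1-F(0)/F(t)$, we also have
\begin{equation}\label{e:zstar}
\inf_{0<t\le t_{1}}z(t)>1\qquad\text{for every }t_{1}\in(0,\infty).
\end{equation}
Set
\begin{equation}\label{e:gamma}
\delta(t):=(z(t)-1)\,r(t),\qquad\gamma(t):=\frac{N r'(t)}{r(t)\,(z(t)^{N}-1)}.
\end{equation}
The choice \eqref{e:z} makes the radial solution extremal in the next lemma. We omit the argument $t$ when it is fixed.

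\begin{lem}\label{l:1d}
Let $t>0$, $A\ge0$ and $k\in\R$ satisfy $A+(N-1)tk\le F(t)$. Then
\[
\gamma\,A\int_{0}^{\delta}(1+sk)_{+}^{N-1}\dd s\le1,
\]
with equality if and only if $k=1/r$ and $A=1/r'$.
\end{lem}

\begin{proof}
It suffices to show that
\[
G(k):=\bigl(F-(N-1)tk\bigr)\int_{0}^{\delta}(1+sk)_{+}^{N-1}\dd s
\]
attains its maximum over $\R$ only at $k=1/r$. Indeed, \eqref{e:r} gives $G(1/r)=r(z^{N}-1)/(Nr')=1/\gamma$.

For $k\le-1/\delta$ we have $G(k)=F/(N|k|)+(N-1)t/N$, which increases with $k$. For $k\ge-1/\delta$, put $\zeta:=1+\delta k\ge0$ and $P:=(N-1)t/\delta$. Then
\[
G(k)=\frac{\delta}{N}\,(F+P-P\zeta)\sum_{i=0}^{N-1}\zeta^{i}
=\frac{\delta}{N}\Bigl(F+P+F\sum_{i=1}^{N-1}\zeta^{i}-P\zeta^{N}\Bigr).
\]
For $\zeta>0$, the derivative in $\zeta$ has the sign of $F\sum_{i=1}^{N-1}i\,\zeta^{i-N}-NP$. This expression decreases strictly from $+\infty$ to $-NP$. It vanishes at $\zeta=z$, because by \eqref{e:z}
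\[
(z-1)\sum_{i=1}^{N-1}i\,z^{i-N}=N-1-\sum_{j=1}^{N-1}z^{-j}=\frac{N(N-1)t}{rF}=(z-1)\frac{NP}{F}.
\]
Since $\zeta=z$ means $k=1/r$, the lemma follows.
\end{proof}

\subsection{The estimate along a ray}

For $\mu\ge1$, set
\begin{equation}\label{e:h}
h(t):=(\mu-1)\,r(t),\qquad\bar h(t):=(\mu z(t)-1)\,r(t)=h(t)+\mu\delta(t).
\end{equation}
Let $x\in\Omega'$ and $t=\xi(x)$, and suppose that $\ell(x)>h(t)$. With the notation \eqref{e:Ja}, define
\begin{equation}\label{e:defect}
\cD(x,\mu):=\bigl(1+h'a(h)\bigr)J(h)-\gamma\int_{h}^{\min\{\ell(x),\bar h\}}a(\sigma)J(\sigma)\dd\sigma.
\end{equation}
By \eqref{e:jac}, this quantity compares the Jacobians of $\Phi$ and $\Psi$. The next lemma is the only place where \eqref{e:super} is used.

\begin{lem}\label{l:ray}
We have $\cD(x,\mu)\ge0$. If $\ell(x)=\infty$ and $\cD(x,\mu)=0$ for some $\mu\ge1$, then $D^{2}u(x)=M_{\star}(\nabla u(x))$.
\end{lem}

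\begin{proof}
{\it Step 1: the equation at distance $h$}. Let $m_{1},\dots,m_{N-1}$ be the eigenvalues of $Q$. Since $h<\ell(x)$, we have $t+hm_{i}>0$. Put
\[
A:=\frac{a(h)}{1+h'a(h)}\ge0,\qquad k_{i}:=\frac{m_{i}}{t+hm_{i}},\qquad k:=\frac{1}{N-1}\sum_{i=1}^{N-1}k_{i}.
\]
With $\tau:=\mu-1$, the identity $(w+\tau)(1+\tau w)-\mu^{2}w=\tau(w-1)^{2}$ shows that
\[
\chi(w):=\frac{w}{1+\tau w}\le\frac{w+\tau}{\mu^{2}}\qquad\text{whenever }1+\tau w>0.
\]
Since $h=\tau r$ and $h'=\tau r'$, we have
\begin{equation}\label{e:chi}
A=\frac{1}{r'}\,\chi\bigl(r'a(h)\bigr),\qquad k_{i}=\frac1r\,\chi\Bigl(\frac{rm_{i}}{t}\Bigr).
\end{equation}
Hence, by \eqref{e:amono}, \eqref{e:r} and \eqref{e:super},
\begin{equation}\label{e:shifted}
\begin{aligned}
A+(N-1)tk&\le\frac{1}{\mu^{2}}\Bigl(a(h)+\sum_{i}m_{i}+\tau\Bigl(\frac1{r'}+\frac{(N-1)t}{r}\Bigr)\Bigr)\\
&\le\frac{\Delta u(x)+\tau F}{\mu^{2}}\le\frac{F}{\mu}.
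\end{aligned}
\end{equation}

{\it Step 2: integration along the ray}. For $0\le s<\ell(x)-h$, all the factors $1+sk_{i}$ are positive, and the arithmetic-geometric mean inequality gives
\[
J(h+s)=J(h)\prod_{i=1}^{N-1}(1+sk_{i})\le J(h)\,(1+sk)^{N-1}.
\]
Also $0\le a(h+s)\le a(h)$ by \eqref{e:amono}. Therefore
\[
\begin{aligned}
\gamma\int_{h}^{\min\{\ell(x),\bar h\}}aJ\dd\sigma
&\le\gamma\,a(h)J(h)\int_{0}^{\mu\delta}(1+sk)_{+}^{N-1}\dd s\\
&=\bigl(1+h'a(h)\bigr)J(h)\cdot\gamma\,\mu A\int_{0}^{\delta}(1+s\mu k)_{+}^{N-1}\dd s.
\end{aligned}
\]
By \eqref{e:shifted}, Lemma~\ref{l:1d} applies to the pair $(\mu A,\mu k)$. This proves $\cD(x,\mu)\ge0$.

{\it Step 3: equality}. Suppose that $\ell(x)=\infty$ and $\cD(x,\mu)=0$. Then equality holds in Lemma~\ref{l:1d}, so $\mu A=1/r'$ and $\mu k=1/r$. In particular $a(h)>0$. Equality in the other estimates of Step~2 now forces $a$ to be constant on $(h,\bar h)$ and all the $k_{i}$ to equal $k$. By \eqref{e:amono}, $\beta=0$ and $a(h)=u_{ee}$. Since $\chi(w)=1/\mu$ only for $w=1$, \eqref{e:chi} gives $u_{ee}=1/r'$ and $m_{i}=t/r$ for all $i$. By \eqref{e:Mstar}, this is the claim.
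\end{proof}

\subsection{Proof of the volume inequality}

For $t\in(0,T)$ and $\mu\ge1$, let
\[
U(t,\mu):=\{y\in\R^{N}:\rho(y,t)\le(\mu-1)r(t)\},\qquad V(t,\mu):=|U(t,\mu)|.
\]
By Lemma~\ref{l:rho}, the sets $U(t,\mu)$ are compact and increase with $t$ and with $\mu$, and
\begin{equation}\label{e:Vends}
U(t,1)\subset\{x\in\Omega:|\nabla u(x)|\le t\},\qquad V(t,\mu)\ge\omega_{N}(\mu-1)^{N}r(t)^{N}.
\end{equation}
For the radial solution, $\rho(y,t)=(|y|-r(t))_{+}$ and $V(t,\mu)=\omega_{N}\mu^{N}r(t)^{N}$.

\begin{prop}\label{p:volume}
Let $\mu\ge1$ and $0<t_{1}<t_{2}<T$, let $h$ be as in \eqref{e:h}, and put
\[
\Gamma:=\{x\in\Omega':t_{1}<\xi(x)\le t_{2},\ \ell(x)>h(\xi(x))\}.
\]
Then
\begin{equation}\label{e:volume}
V(t_{2},\mu)-V(t_{1},\mu)\ge\int_{t_{1}}^{t_{2}}\gamma(t)\bigl(V(t,\mu z(t))-V(t,\mu)\bigr)\dd t+\int_{\Gamma}\cD(x,\mu)\dd x.
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi$ and $\Psi$ be the maps \eqref{e:maps}.

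{\it Step 1: $\Phi$ maps $\Gamma$ injectively into $U(t_{2},\mu)\setminus U(t_{1},\mu)$}. Let $x\in\Gamma$, $t:=\xi(x)$ and $y:=\Phi(x)$. Since $h(t)<\ell(x)$, Lemma~\ref{l:foot} shows that $x$ is the only foot of $(y,t)$. In particular,
\begin{equation}\label{e:entry}
\rho(y,t)=h(t),
\end{equation}
so $y\in U(t,\mu)\subset U(t_{2},\mu)$.

If $\mu=1$, then $\Phi$ is the identity, and $y\notin U(t_{1},1)$ by \eqref{e:Vends}. If $\mu>1$, the function $s\mapsto\rho(y,s)-h(s)$ is strictly decreasing by Lemma~\ref{l:rho}(iii), and it vanishes at $t$ by \eqref{e:entry}. It is therefore positive at $t_{1}$, so $y\notin U(t_{1},\mu)$. Moreover, $y$ determines $t$ as the unique zero of this function, and then determines $x$ as the only foot of $(y,t)$. So $\Phi$ is injective on $\Gamma$ in both cases, and the area formula gives
\begin{equation}\label{e:lower}
V(t_{2},\mu)-V(t_{1},\mu)\ge\int_{\Gamma}\det D\Phi\dd x.
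\end{equation}

{\it Step 2: $\Psi$ covers the shells $U(t,\mu z(t))\setminus U(t,\mu)$}. Consider the Borel set
\[
Z:=\{(y,t):t_{1}<t\le t_{2},\ h(t)<\rho(y,t)\le\bar h(t)\}.
\]
Let $(y,t)\in Z$, let $x$ be a foot of $(y,t)$, and put $\sigma:=\rho(y,t)>0$. By Lemma~\ref{l:foot}, $(y,t)=\Psi(x,\sigma)$ and $\ell(x)\ge\sigma>h(t)$. Thus $Z$ is contained in the image under $\Psi$ of
\[
\bigl\{(x,\sigma):x\in\Gamma,\ h(\xi(x))<\sigma\le\min\{\ell(x),\bar h(\xi(x))\}\bigr\}.
\]
By Fubini's theorem and the area formula,
\begin{equation}\label{e:upper}
\begin{aligned}
\int_{t_{1}}^{t_{2}}\gamma(t)\bigl(V(t,\mu z(t))-V(t,\mu)\bigr)\dd t&=\int_{Z}\gamma(t)\dd y\dd t\\
&\le\int_{\Gamma}\gamma(\xi)\int_{h(\xi)}^{\min\{\ell,\bar h(\xi)\}}|\det D\Psi|\dd\sigma\dd x.
\end{aligned}
\end{equation}
By \eqref{e:jac} and \eqref{e:defect}, the last expression equals $\int_{\Gamma}(\det D\Phi-\cD)\dd x$. Here $0\le\cD\le\det D\Phi$, and $\det D\Phi$ is integrable on $\Gamma$ by \eqref{e:lower}. Combining \eqref{e:lower} and \eqref{e:upper} gives \eqref{e:volume}.
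\end{proof}

\section{Comparison and rigidity}\label{s:comparison}

\subsection{A comparison principle}

By \eqref{e:gamma}, the functions $1$ and $\mu^{N}r(t)^{N}$ satisfy \eqref{e:intro} with equality. Hence \eqref{e:volume} remains true if $V$ is replaced by any function of the form
\begin{equation}\label{e:E}
E(t,\mu)=V(t,\mu)-c_{1}\mu^{N}r(t)^{N}-c_{2},\qquad c_{1},c_{2}\in\R.
\end{equation}
Since $V$ may jump in $t$, we record the form of Gronwall's lemma that we need.

\begin{lem}\label{l:gronwall}
Let $0<s<t$, let $f$ be bounded and measurable on $[s,t]$, and suppose that $Y(\sigma):=f(\sigma)+\int_{s}^{\sigma}\gamma f$ is nondecreasing on $[s,t]$. Then $f(t)\ge Y(t)\exp\bigl(-\int_{s}^{t}\gamma\bigr)$.
\end{lem}

\begin{proof}
The function $G(\sigma):=Y(t)-\int_{s}^{\sigma}\gamma f$ is absolutely continuous, with $G(s)=Y(t)$ and $G(t)=f(t)$. Since $Y(t)\ge Y(\sigma)$, we have $G\ge f$. So $G'=-\gamma f\ge-\gamma G$ almost everywhere, and integration gives the claim.
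\end{proof}

\begin{lem}\label{l:comparison}
Let $E$ be as in \eqref{e:E} and $0\le t_{0}<T$. Suppose that
\begin{enumerate}
\item[(i)] $\liminf_{t\downarrow t_{0}}E(t,\mu)\ge0$ for every $\mu\ge1$;
\item[(ii)] $E\ge0$ on $(t_{0},T)\times[\Lambda,\infty)$ for some $\Lambda\ge1$.
\end{enumerate}
Then $E\ge0$ on $(t_{0},T)\times[1,\infty)$.
\end{lem}

\begin{proof}
Fix $t_{1}\in(t_{0},T)$ and let $z_{*}>1$ be the infimum in \eqref{e:zstar}. Let $\mu\ge\max\{1,\Lambda/z_{*}\}$. By (ii), $E(t,\mu z(t))\ge0$ for $t\in(t_{0},t_{1}]$. Hence, by \eqref{e:volume} for $E$ and Lemma~\ref{l:ray}, the function $f=E(\cdot,\mu)$ satisfies the hypothesis of Lemma~\ref{l:gronwall} on every $[s,t]\subset(t_{0},t_{1}]$. As $Y(t)\ge Y(s)=E(s,\mu)$, we get
\[
E(t,\mu)\ge\min\{0,E(s,\mu)\}.
\]
Letting $s\downarrow t_{0}$ and using (i) gives $E(t,\mu)\ge0$. Thus (ii) holds on $(t_{0},t_{1}]$ with $\max\{1,\Lambda/z_{*}\}$ in place of $\Lambda$. After finitely many repetitions it holds there with $\Lambda=1$. Since $t_{1}$ is arbitrary, the lemma follows.
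\end{proof}

\subsection{Proof of the inequality in Theorem~\ref{t:main}}

For $\varepsilon\in(0,1)$, take $E=V-(1-\varepsilon)\omega_{N}\mu^{N}r^{N}$ and $t_{0}=0$. Hypothesis (i) of Lemma~\ref{l:comparison} holds because $V\ge0$ and $r(0)=0$. By \eqref{e:Vends}, hypothesis (ii) holds as soon as $(1-1/\Lambda)^{N}\ge1-\varepsilon$. Hence $E\ge0$, and letting $\varepsilon\downarrow0$ yields
\begin{equation}\label{e:E0}
E_{0}(t,\mu):=V(t,\mu)-\omega_{N}\mu^{N}r(t)^{N}\ge0,\qquad0<t<T,\quad\mu\ge1.
\end{equation}
For $\mu=1$, this and \eqref{e:Vends} give \eqref{e:main}. Letting $t\uparrow T$ gives $R_{\Omega}\ge r(T)$.

\subsection{The equality case}

Suppose now that $R:=R_{\Omega}=r(T)$, and let $\Gamma_{\infty}:=\{x\in\Omega':\ell(x)=\infty\}$.

{\it Step 1: $D^{2}u=M_{\star}(\nabla u)$ almost everywhere on $\Gamma_{\infty}$}. Otherwise there are $0<t_{1}<t_{2}<T$ and a set $G\subset\Gamma_{\infty}\cap\{t_{1}<\xi\le t_{2}\}$ of positive measure on which $D^{2}u\ne M_{\star}(\nabla u)$. Put $\Lambda:=2R/r(t_{2})$. For $x\in G$, the function $\cD(x,\cdot)$ is continuous on $[1,\infty)$, and it is positive by Lemma~\ref{l:ray}. Hence
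\[
\varepsilon:=\exp\Bigl(-\int_{t_{1}}^{t_{2}}\gamma\Bigr)\int_{G}\min_{1\le\mu\le\Lambda}\cD(x,\mu)\dd x>0.
\]
By \eqref{e:volume} and \eqref{e:E0}, Lemma~\ref{l:gronwall} applies to $f=E_{0}(\cdot,\mu)$ on $[t_{1},t_{2}]$, with $Y(t_{2})\ge\int_{G}\cD(x,\mu)\dd x$. Therefore
\begin{equation}\label{e:gain}
E_{0}(t_{2},\mu)\ge\varepsilon,\qquad1\le\mu\le\Lambda.
\end{equation}
To propagate this gain up to $t=T$, consider
\[
E(t,\mu):=E_{0}(t,\mu)-\varepsilon\Bigl(1-\Bigl(\frac{\mu r(t)}{2R}\Bigr)^{N}\Bigr),
\]
which has the form \eqref{e:E}. By \eqref{e:E0}, $E\ge0$ for $t\ge t_{2}$ and $\mu\ge\Lambda$. Together with \eqref{e:gain}, this gives $E(t_{2},\mu)\ge0$ for all $\mu\ge1$. Since $V$ is nondecreasing in $t$, both hypotheses of Lemma~\ref{l:comparison} hold with $t_{0}=t_{2}$. Thus, for $t_{2}<t<T$,
\[
|\Omega|\ge V(t,1)\ge\omega_{N}r(t)^{N}+\varepsilon(1-2^{-N}).
\]
As $t\uparrow T$, this contradicts $R_{\Omega}=r(T)$.

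{\it Step 2: $\nabla u(\Omega)\supset B_{T}$, and $\nabla u(\Gamma_{\infty})$ contains almost every point of $B_{T}$}. Let $\eta\in B_{T}$. By \eqref{e:bc}, every minimizer $x$ of $w\mapsto u(w)-\eta\cdot w$ over $\oO$ lies in $\Omega$, and so satisfies $\nabla u(x)=\eta$. Such minimizers are subgradients at $\eta$ of the finite convex function $\eta'\mapsto\max_{w\in\oO}(\eta'\cdot w-u(w))$. Hence, for almost every $\eta\in B_{T}\setminus\{0\}$, the minimizer $x$ is unique. In that case, for $\sigma>0$, $y:=x+\sigma e(x)$ and $w\in\oO\setminus\{x\}$,
\[
u(w)+|\eta|\,|w-y|\ge u(w)+\eta\cdot(y-w)>u(x)+\eta\cdot(y-x)=u(x)+|\eta|\sigma.
\]
So $\cM(y,|\eta|)=\{x\}$ for all $\sigma>0$, and $x\in\Gamma_{\infty}$.

{\it Step 3: conclusion}. Consider the $C^{1}$ map $\Theta:=(\nabla v)^{-1}\circ\nabla u$ on $\Omega$. Its derivative is $D\Theta=M_{\star}(\nabla u)^{-1}D^{2}u$. By Step~1, $D\Theta=I$ almost everywhere on $\Gamma_{\infty}$. By Step~2, $\Theta(\Omega)\supset B_{R}$, and $\Theta(\Gamma_{\infty})$ contains almost every point of $B_{R}$. The area formula gives $|\Gamma_{\infty}|\ge|B_{R}|=|\Omega|$. So $\Gamma_{\infty}$ has full measure in $\Omega$, and by continuity $D\Theta=I$ in all of $\Omega$. Thus $\Theta$ is locally a translation.

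By the area formula again, $\int_{\R^{N}}\#\Theta^{-1}(y)\dd y=|\Omega|=|B_{R}|$. Hence the open sets $\{y:\#\Theta^{-1}(y)\ge2\}$ and $\Theta(\Omega)\setminus\overline{B}_{R}$ are null, and therefore empty. It follows that $\Theta$ is a homeomorphism of $\Omega$ onto $B_{R}$. In particular $\Omega$ is connected, and $\Theta(x)=x-\bar x$ for some $\bar x\in\R^{N}$. This means that $\Omega=\bar x+B_{R}$ and $\nabla u=\nabla v(\cdot-\bar x)$. The proof of Theorem~\ref{t:main} is complete.

\section{Conclusion of the proofs}\label{s:conclusion}

In this section we assume Condition~\ref{cond:H}.

\subsection{Proof of Theorem~\ref{t:ergodic} and Corollary~\ref{c:FK}}

We first check that $\kappa^{\star}$ is well defined.

\begin{lem}\label{l:kappa}
For every $T\in(0,\infty]$, the map $\kappa\mapsto r_{\kappa}(T)$ is a decreasing homeomorphism of $(0,\infty)$ onto itself.
\end{lem}

\begin{proof}
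By \eqref{e:rbounds}, $r_{\kappa}(T)$ lies between $\int_{0}^{T}\mathrm{d}t/(\kappa+H(t))$ and $N$ times this integral. So it is finite and tends to $0$ as $\kappa\to\infty$. It tends to $\infty$ as $\kappa\downarrow0$, since $H(t)=O(t)$ near $0$.

Let $\kappa<\kappa'$. The function $v_{\kappa}$ on $B_{r_{\kappa}(T)}$, extended to the boundary by its possibly infinite limit, satisfies Condition~\ref{cond:u} with $F=\kappa'+H$. Since $\Delta v_{\kappa}(0)\ne\Delta v_{\kappa'}(0)$, Theorem~\ref{t:main} gives $r_{\kappa}(T)>r_{\kappa'}(T)$. Similarly, $v_{\kappa'}$ on $B_{r_{\kappa'}(T)}$ satisfies Condition~\ref{cond:u} with $F=(\kappa'/\kappa)(\kappa+H)$, whose profile is $(\kappa/\kappa')r_{\kappa}$. Hence $r_{\kappa'}(T)\ge(\kappa/\kappa')r_{\kappa}(T)$, which proves continuity.
\end{proof}

\begin{proof}[ of Theorem~\ref{t:ergodic}]
Put $\kappa^{\star}:=\kappa^{\star}(R_{\Omega},T)$ and suppose that $\kappa\le\kappa^{\star}$. Then Condition~\ref{cond:u} holds with $F=\kappa^{\star}+H$, and for this $F$ we have $r(T)=R_{\Omega}$. By the equality case of Theorem~\ref{t:main}, $\Omega$ is a ball and $u$ is, up to a constant, the translate of $v_{\kappa^{\star}}$ to its center. At the center, $\kappa^{\star}=\Delta u\le\kappa$. This proves both assertions.
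\end{proof}

\begin{proof}[ of Corollary~\ref{c:FK}]
Let $H(t)=t^{p}$, and let $u$ be the Lasry--Lions solution of \eqref{e:ergodic}. If $p\le2$, set $u:=+\infty$ on $\partial\Omega$. If $p>2$, then by \cite[Th.~2.3 and Cor.~2.9]{Nik26} there is $c_{p}>0$ such that
\[
u(x_{0})-u(x_{0}-sn(x_{0}))=(c_{p}+o(1))\,s^{(p-2)/(p-1)}\qquad\text{as }s\downarrow0,\quad x_{0}\in\partial\Omega.
\]
In both cases \eqref{e:bc} holds with $T=\infty$. Theorem~\ref{t:ergodic} gives $\kappa_{p}(\Omega)\ge\kappa^{\star}(R_{\Omega},\infty)$, with equality only for balls.

It remains to compute $\kappa_{p}(B_{R})$. For $\kappa=\kappa^{\star}(R,\infty)$, the function $v_{\kappa}$ solves \eqref{e:ergodic} in $B_{R}$. Its boundary limit is $\int_{0}^{\infty}t\,r_{\kappa}'(t)\dd t$, which by \eqref{e:rbounds} is infinite exactly when $p\le2$. For $p>2$ we have $\partial_{n}v_{\kappa}=+\infty$ on $\partial B_{R}$, so no $C^{2}$ function touches $v_{\kappa}$ from below there. By uniqueness of the ergodic constant, $\kappa_{p}(B_{R})=\kappa^{\star}(R,\infty)$. Finally, scaling \eqref{e:g} gives $r_{\kappa}(t)=\kappa^{-1/q}r_{1}(\kappa^{-1/p}t)$. Hence $\kappa^{\star}(R,\infty)=(R_{N,p}/R)^{q}$.
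\end{proof}

\subsection{Proof of Theorem~\ref{t:control}}

Write $\kappa^{\star}:=\kappa^{\star}(R,\infty)$ and fix $\kappa\in(0,\kappa^{\star})$. By Lemma~\ref{l:kappa}, $r_{\kappa}(\infty)>R$. So we can choose $T<\infty$ and a bounded smooth open set $\Omega\supset K$ with
\begin{equation}\label{e:small}
R_{\Omega}<r_{\kappa}(T).
\end{equation}
It suffices to construct $\phi$ in each of the finitely many components of $\Omega$ that meet $K$. Each of them satisfies \eqref{e:small}, so for this construction we may assume that $\Omega$ is connected.

{\it An auxiliary Neumann problem}. For $m\ge H'(T+1)$, let $H_{m}:=H$ on $[0,T]$ and $H_{m}(t):=H(T)+m(t-T)$ for $t>T$. This function is convex, increasing and $m$-Lipschitz, and $H_{m}\ge H$ on $[0,T+1]$. There are $\kappa_{m}\in\R$ and $u_{m}\in C^{2}(\Omega)\cap C^{1}(\oO)$ such that
\begin{equation}\label{e:neumann}
\Delta u_{m}=\kappa_{m}+H_{m}(|\nabla u_{m}|)\quad\text{in }\Omega,\qquad\partial_{n}u_{m}=T\quad\text{on }\partial\Omega.
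\end{equation}
This is standard, and we recall the argument. For $w\in C^{1}(\oO)$ with zero mean, let $\mathcal{T}w$ be the zero-mean solution of $\Delta(\mathcal{T}w)=c+H_{m}(|\nabla w|)$ with normal derivative $T$, where the constant $c$ is fixed by the compatibility condition. By the $W^{2,k}$ estimates with $k>N$, the map $\mathcal{T}$ is continuous and compact, and $\|\mathcal{T}w\|_{W^{2,k}}+|c|\le C(1+\|w\|_{C^{1}})$.

Suppose that $w_{j}=\theta_{j}\mathcal{T}w_{j}$ with $\theta_{j}\in[0,1]$ and $\|w_{j}\|_{C^{1}}\to\infty$. A subsequence of $w_{j}/\|w_{j}\|_{C^{1}}$ converges in $C^{1}(\oO)$ to a nonzero $w\in W^{2,k}(\Omega)$ with zero mean and $\partial_{n}w=0$, such that $|\Delta w-c|\le m|\nabla w|$ for some constant $c$. Then $\Delta w-\vartheta\cdot\nabla w=c$ for a bounded vector field $\vartheta$. Whatever the sign of $c$, the strong maximum principle and Hopf's lemma force $w$ to be constant, a contradiction. The Leray--Schauder theorem \cite[Th.~11.3]{GT01} gives a fixed point of $\mathcal{T}$, which belongs to $C^{2}(\Omega)$ by Schauder theory.

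{\it The subsolution}. We have $\kappa_{m}>\kappa$. Otherwise $u_{m}$ would satisfy Condition~\ref{cond:u} with $F=\kappa+H$, and Theorem~\ref{t:main} would contradict \eqref{e:small}. Integrating \eqref{e:neumann} over $\Omega$ now gives
\[
m\int_{\Omega}(|\nabla u_{m}|-T)_{+}\dd x\le T\,\mathcal{H}^{N-1}(\partial\Omega).
\]
Let $\phi$ be the convolution of $u_{m}$ with a nonnegative mollifier, independent of $m$, whose support has radius less than $\operatorname{dist}(K,\partial\Omega)$. The last estimate gives $|\nabla\phi|\le T+C/m\le T+1$ on $K$ for large $m$. By Jensen's inequality,
\[
\Delta\phi\ge\kappa+H_{m}(|\nabla\phi|)\ge\kappa+H(|\nabla\phi|)\qquad\text{on }K,
\]
which is \eqref{e:sub}.

{\it The lower bound}. By the definition of $L$,
\begin{equation}\label{e:fenchel}
L(b)+b\cdot\eta+H(|\eta|)\ge0,\qquad b,\eta\in\R^{N}.
\end{equation}
Hence $\Delta\phi+b\cdot\nabla\phi\ge\kappa-L(b)$ on $K$ for all $b\in\R^{N}$. Consider a control system that stays in $K$, and let $S>0$. If $\mathbb{E}\int_{0}^{S}L(b_{s})\dd s$ is finite, then so is $\mathbb{E}\int_{0}^{S}|b_{s}|\dd s$, since $L(b)\ge|b|-H(1)$. It\^o's formula for $\phi(X)$ then gives
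\[
\mathbb{E}\int_{0}^{S}L(b_{s})\dd s\ge\kappa S-\operatorname*{osc}_{K}\phi,
\]
and this is trivially true if the left side is infinite. Dividing by $S$, and letting $S\to\infty$ and then $\kappa\uparrow\kappa^{\star}$, we obtain $\mathcal{C}(K)\ge\kappa^{\star}$. In particular, $\mathcal{C}(\overline{B}_{R})\ge\kappa^{\star}$.

{\it The ball}. Let $v=v_{\kappa^{\star}}$, with radial derivative $g$. In $B_{R}$, define the locally bounded feedback
\[
b^{*}(x):=-H'(g(|x|))\frac{x}{|x|},\qquad b^{*}(0):=0.
\]
It gives equality in \eqref{e:fenchel} with $\eta=\nabla v(x)$, so $\Delta v+b^{*}\cdot\nabla v=\kappa^{\star}-L(b^{*})$. By Girsanov's theorem and localization \cite[Sect.~5.3]{KS91}, equation \eqref{e:X} with $b_{s}=b^{*}(X_{s})$ and $X_{0}=0$ has a weak solution up to the time $\lim_{i}\tau_{i}$, where $\tau_{i}$ is the exit time from $B_{R-1/i}$.

Differentiating \eqref{e:g} gives
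\[
g''+\frac{N-1}{s}\,g'-H'(g)\,g'=\frac{N-1}{s^{2}}\,g.
\]
Choose a positive $\psi\in C^{2}(B_{R})$ with $\psi(x)=g(|x|)$ for $|x|\ge R/2$. Then $\Delta\psi+b^{*}\cdot\nabla\psi\le C\psi$ in $B_{R}$, and It\^o's formula yields, for large $i$,
\[
g(R-1/i)\,\mathbb{P}(\tau_{i}\le S)\le e^{CS}\psi(0).
\]
Since $g(s)\to\infty$ as $s\uparrow R$, we conclude that $\tau_{i}\to\infty$ almost surely. So $X$ stays in $B_{R}$. Finally, It\^o's formula for $v$, together with $v\ge v(0)=0$, gives
\[
\mathbb{E}\int_{0}^{S\wedge\tau_{i}}L(b^{*}(X_{s}))\dd s=\kappa^{\star}\,\mathbb{E}(S\wedge\tau_{i})-\mathbb{E}\,v(X_{S\wedge\tau_{i}})\le\kappa^{\star}S.
\]
Letting $i\to\infty$ shows that $\mathcal{C}(\overline{B}_{R})\le\kappa^{\star}$, which completes the proof.

\end{document}
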